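\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Exact and anomalous gradient blow-up profiles]{Exact and anomalous final profiles of boundary gradient blow-up for the diffusive Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isolated boundary gradient singularities of $u_t-\Delta u=|\nabla u|^p$ under Dirichlet conditions. For tangentially monotone solutions near a flat boundary in the plane, Porretta and Souplet determined the final profile up to multiplicative constants when $2<p\le3$, and left the range $p>3$ open. We prove that, for every $p>2$,
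$$u_y(x,y,T)=d_p\Bigl[y+\bigl(C+O(|x|^\delta)\bigr)|x|^{2(p-1)/(p-2)}\Bigr]^{-1/(p-1)}+O(1),$$
with a single constant $C>0$. The result extends to a full space-time neighborhood of the singularity, to all dimensions, and to curved planar boundaries. We also show that monotonicity cannot be dropped. Without it, the tangential exponent $2/(p-2)$ can be replaced by $\nu/(p-2)$ for any even integer $\nu\ge4$. For each $p>3$, it can also be replaced by $\nu/(p-2)$ for infinitely many explicit values of $\nu$ which are not even integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The equation
\begin{equation}\label{VHJ}
u_t-\Delta u=|\nabla u|^p,\qquad p>2,
\end{equation}
appears in stochastic control and in models of surface growth. Under homogeneous Dirichlet conditions, a bounded solution may cease to be classical at a finite time $T$, because its gradient becomes unbounded at the boundary. This is called gradient blow-up (GBU). Throughout the paper we write
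$$\beta=\frac1{p-1},\qquad q=\frac1{1-\beta}=\frac{p-1}{p-2},\qquad d_p=\beta^\beta,\qquad c_p=qd_p,\qquad U(y)=c_py^{1-\beta}.$$
The function $U$ is the singular one-dimensional steady state.

Along the normal at a GBU point, the final profile of the gradient is $U'$. This was proved in general bounded domains by Filippucci, Pucci and Souplet \cite{FPS}; see \cite{SZ,AS,Ch} for related gradient estimates. In one dimension, rates and profiles were classified by Mizoguchi and Souplet \cite{MS}.

Much less is known along the boundary. Porretta and Souplet \cite{PS} considered an isolated GBU point at the origin of a planar domain which is locally the half-plane $\{y>0\}$. Assuming $2<p\le3$ and $xu_x\le0$, they obtained
\begin{equation}\label{PSest}
d_p\bigl[y+C_1|x|^{2q}\bigr]^{-\beta}-C_3\le u_y(x,y,T)\le d_p\bigl[y+C_2|x|^{2q}\bigr]^{-\beta}+C_3 .
\end{equation}
Their lower bound holds for all $p>2$. They asked for the true exponent when $p>3$, and suggested extensions to higher dimensions and curved boundaries. For general solutions, it is shown in \cite{FPS} that $|x|^\beta u_y(x,0,T)\to\infty$, and Remark 1.3(b) there expresses the expectation that the tangential profile is not universal. We address these questions here.

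\subsection{Main results: final profiles with and without monotonicity}
Let $\Omega\subset\R^n$, $n\ge2$, have $C^\infty$ boundary near $0\in\partial\Omega$. We denote by $y$ the distance to $\partial\Omega$, and by $x\in\R^{n-1}$ the geodesic normal coordinates, centered at $0$, of the nearest boundary point. These are Cartesian coordinates if the boundary is flat. In general
$$\Delta=\partial_y^2-\varkappa(x,y)\partial_y+g^{ij}\partial_{ij}+g^i\partial_i,\qquad |\nabla u|^2=u_y^2+g^{ij}u_iu_j,$$
where indices refer to the variables $x_i$, the coefficients are smooth and $g^{ij}(0,0)=\delta^{ij}$. For $n=2$, $\kappa(x)=\varkappa(x,0)$ is the curvature, which is positive for a disk. For small $L>0$ we put $\omega=\{|x|<L,\ 0<y<L\}$. We also set
$$\rho=(|x|^2+T-t)^{1/2},\qquad R=(\rho^2+y^2)^{1/2}.$$

\begin{defn}
Let $u\in C^{2,1}(\overline\omega\times(0,T))$ solve \eqref{VHJ} and vanish on $\{y=0\}$. Then $(0,0,T)$ is an {\bf isolated GBU point} of $u$ if $\nabla u$ is unbounded near $(0,0,T)$, but bounded on $K\times(T/2,T)$ for each compact $K\subset\overline\omega\setminus\{0\}$.
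\end{defn}

In this situation, parabolic estimates extend $u$ to $t=T$ as a $C^{2,1}$ function in a punctured neighborhood of the singular point. Our main result is as follows.

\begin{thm}\label{thm1}
Let $p>2$ and let $u$ have an isolated GBU point at $(0,0,T)$. Assume that either
\begin{itemize}
\item[(F)] $n\ge2$ and $\partial\Omega$ is flat near $0$, or
\item[(C)] $n=2$ and $x\kappa'(x)\ge0$ near $0$.
\end{itemize}
Assume also
\begin{equation}\label{mono}
x_iu_{x_i}\le0\quad\hbox{in }\omega\times(0,T),\quad\hbox{for each } i=1,\dots,n-1.
\end{equation}
Then there exist $b_1,\dots,b_{n-1}>0$ and $\delta=\delta(p)>0$ such that, for $t\le T$ and $R>0$ small,
\begin{equation}\label{main}
u_y(x,y,t)=d_p\Bigl[y+\bigl(1+O(\rho^\delta)\bigr)\Bigl(\ell(t)+\sum_i b_ix_i^2\Bigr)^{q}\Bigr]^{-\beta}+O(1),
\end{equation}
where $\ell(t)=(d_p/u_y(0,0,t))^{p-2}$ and $\ell(T)=0$. In particular, when $n=2$, estimate \eqref{PSest} holds for every $p>2$, and
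$$\lim_{x\to0}|x|^{2/(p-2)}u_y(x,0,T)\quad\hbox{exists in }(0,\infty).$$
\end{thm}

We deduce it from an expansion which needs neither monotonicity nor a geometric condition.

\begin{thm}\label{thm2}
Let $p>2$, $n\ge2$ and let $u$ have an isolated GBU point at $(0,0,T)$. Near this point, $u$, $u_t$ and $\nabla_xu$ are bounded, $u_y>0$, and
\begin{equation}\label{normal}
u_y(x,y,t)=d_p\bigl[y+h(x,t)\bigr]^{-\beta}+O(1),\qquad\hbox{where } h(x,t):=\Bigl(\frac{d_p}{u_y(x,0,t)}\Bigr)^{p-1}.
\end{equation}
Moreover, there exist $a\ge0$, a quadratic form $S\ge0$ and $\delta=\delta(p)>0$ such that
\begin{equation}\label{quad}
m(x,t):=U(h(x,t))=a(T-t)+S(x)+O(\rho^{2+2\delta}).
\end{equation}
\end{thm}

Note that $m$ is a constant multiple of $u_y(x,0,t)^{2-p}$. Our last result shows that \eqref{mono} cannot be removed from Theorem \ref{thm1}, and that $m(\cdot,T)$ need not vanish to an even order.

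\begin{thm}\label{thm3}
Let $\Omega$ be a half-plane and let $k\ge2$ be an integer. Assume that either
\begin{itemize}
\item[(i)] $p>2$ and $\nu=2k$, or
\item[(ii)] $p>3$, $\ \nu=2k\dfrac{p-1}{p-2}-\dfrac1{p-1}\ $ and $\ \sin(\pi\nu/2)>0$.
\end{itemize}
Then, for some $L,T>0$, there is a nonnegative solution, even in $x$, with an isolated GBU point at $(0,0,T)$, such that
$$\lim_{x\to0}|x|^{\nu/(p-2)}u_y(x,0,T)\quad\hbox{exists in }(0,\infty).$$
\end{thm}

\subsection{Discussion and remarks}\leavevmode

(a) By Theorem \ref{thm2}, the lower bound in \eqref{PSest} holds at every isolated GBU point, in any smooth domain and any dimension. The role of \eqref{mono} is to make $S$ positive definite.

(b) For each $p>3$, infinitely many $k$ satisfy condition (ii). Indeed, $\nu/2$ moves modulo $2$ by steps of length $2-q\in(0,1)$ as $k$ increases. For $p\ge4$ one may take $k=2$. For instance, $p=4$ gives $u_y(x,0,T)\sim C|x|^{-17/6}$, whereas Theorem \ref{thm1} and case (i) give the powers $|x|^{-1},|x|^{-2},|x|^{-3},\dots$

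(c) In case (ii) we prove that, for some $\eps,c_*>0$,
\begin{equation}\label{anom}
m(x,t)\sim \eps(T-t)^{k-1}(x^2+T-t)+c_*|x|^\nu\qquad\hbox{as }\rho\to0.
\end{equation}
The leading term under parabolic scaling is a polynomial, but it vanishes identically at $t=T$. The final profile comes from the next term, which records the effect of the boundary layer at earlier times.

(d) Some questions are not settled here. We do not classify all final exponents, and we prove no curved version of Theorem \ref{thm1} for $n\ge3$. The examples in Theorem \ref{thm3} are local solutions, which is the class considered in \cite[Theorem 1.1]{PS}. We do not realize them as solutions of a homogeneous Dirichlet problem in a bounded domain.

\subsection{Existence of monotone single-point gradient blow-up solutions}
Planar solutions of the Dirichlet problem which satisfy the hypotheses of Theorem \ref{thm1} exist for all $p>2$. They were constructed by Li and Souplet \cite{LS} in case (F). Esteve \cite{E} constructed them in a class of domains satisfying (C), which includes ellipses.

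\subsection{Ideas of proof}
The restriction $p\le3$ in \cite{PS} comes from an auxiliary function which we do not use. We work instead with the linearization of \eqref{VHJ} at $U$,
$$\cL=\partial_t-\Delta_x-\partial_y^2-\frac{1+\beta}y\,\partial_y,$$
whose one-dimensional version is central in \cite{MS}.

In Section 2 we show that, on each normal segment, $u$ is close to $U(y+h)-m$. The barriers are perturbed translates of $U$, as in \cite{LS,PS}. In Section 3 we approximate $u-U$, at each scale and with a superlinear error, by a bounded solution of $\cL H=0$ whose boundary trace is close to $-m$. Summing over dyadic scales, as in the perturbative proofs of Schauder estimates \cite{Ca,W}, gives Theorem \ref{thm2} in Section 4. In Section 5, a Hopf type lemma for $-u_{x_i}$, in a paraboloid with vertex at the singularity, gives $S>0$.

For Theorem \ref{thm3}, we remove finitely many modes by a degree argument (Section 6), a strategy familiar from the nonlinear heat equation \cite{MZ}. The term $c_*|x|^\nu$ and its sign are computed in Section 7.

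\section{Preliminary properties}

We use the cylinders
$$Q_r=Q_r(x_0,t_0)=\{|x-x_0|<r,\ 0<y<r,\ t_0-r^2<t\le t_0\}.$$
In the next two propositions, $u$ is as in Theorem \ref{thm2}, and the conclusions hold near $(0,0,T)$.

\begin{prop}\label{prop:lip}
We have $|u|+|u_t|+|\nabla_xu|\le C$ and
\begin{equation}\label{S0}
|\nabla u|\le Cy^{-\beta}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:layer}
We have $u_y(x,0,t)>0$ and, setting $h(0,T)=0$, we have $h\le C\rho^q$. Moreover, \eqref{normal} holds, and
\begin{align}
|u-U(y+h)+m|&\le C(y+h),\label{S1}\\
u-U(y)&\le-cy^{1-\beta}\quad\hbox{whenever }y<h(x,t).\label{S2}
\end{align}
\end{prop}

The proofs use two lemmas, which we state in a form that also covers the truncated equations of Section 6. The first is a variant of the Bernstein estimates in \cite{Li,SZ}.

\begin{lem}\label{lem:bern}
Let $2\le s\le p$. Let $F\in C^2(\R^n)$ satisfy $|\xi||DF|\le pF$, and $F\ge|\xi|^s$ for $|\xi|\ge1$. Let $X_0\in\overline\Omega$, $0<r\le1$ and $D=(\Omega\cap B_r(X_0))\times(t_0-r^2,t_0]$. Suppose that $u\in C^{2,1}(\overline D)$ solves $u_t-\Delta u=F(\nabla u)+f$, where $f$ is smooth and $|u_t|+|f|+|\nabla f|\le L_0$. Then
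$$|\nabla u(X_0,t_0)|\le C(n,p,L_0)\,r^{-1/(s-1)}+\sup_{\overline D\cap(\partial\Omega\times\R)}|\nabla u|,$$
where an empty supremum is $0$.
\end{lem}

\begin{lem}\label{lem:bar}
Given $L_0\ge1$, there exist $C,\eta_0>0$ with the following property. Let $0<|a|\le\eta\le\eta_0$. Let $u=u(x,y)$ be $C^2$ in $\{|x-x_0|\le2\eta,\ 0\le y\le\eta\}$, vanish on $\{y=0\}$, and satisfy $|\nabla_xu|\le L_0$ and $|\Delta u+|\nabla u|^p|\le L_0$. Put $D_a(y)=u(x_0,y)-U(y+a)$.

(i) If $a>0$ and $u_y(x_0,0)\ge U'(a)$, then $D_a\le D_a(\eta)+C\eta$ on $[0,\eta]$.

(ii) If $a>0$ and $u_y(x_0,0)\le U'(a)$, then $D_a\ge D_a(\eta)-C\eta$ on $[0,\eta]$.

(iii) If $a<0$, then $D_a\ge D_a(\eta)-C\eta$ on $[|a|,\eta]$. Here nothing is required of $u$ on $\{y=0\}$.

\noindent In (i) and (ii), the nonlinearity $|\xi|^p$ may be modified for $|\xi|$ larger than a constant depending on $a$ and $L_0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:bern}]
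Put $w=|\nabla u|^2$ and $\cA=\partial_t-\Delta-DF(\nabla u)\cdot\nabla$. Since $\Delta u=u_t-f-F$, wherever $w\ge C$ we have
$$\cA w=-2|D^2u|^2+2\nabla f\cdot\nabla u\le-F^2/n .$$
Let $\chi$ be a standard parabolic cutoff for $B_r(X_0)\times(t_0-r^2,t_0]$, and consider a maximum point of $\Phi=\chi^{2/(s-1)}w$. We are done if it lies on $\partial\Omega$, or if $w\le C$ there. Otherwise, at this point $|\nabla w|/w\le C/(r\chi)$, and
$$0\le\cA\log\Phi\le-\frac{F^2}{nw}+\frac C{(r\chi)^2}+\frac{CF}{r\chi\sqrt w}.$$
Thus $w^{(s-1)/2}\le F/\sqrt w\le C/(r\chi)$, so that $\Phi\le Cr^{-2/(s-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bar}]
Set
$$\phi(x)=2L_0\bigl(\sqrt{|x-x_0|^2+\eta^2}-\eta\bigr),\qquad z_\pm=U(y+a)\pm(\phi(x)-By),\qquad s=y+a\in(0,2\eta].$$
We have $|\nabla_x\phi|\le2L_0$, $|D_x^2\phi|\le C/s$, $U''+(U')^p=0$ and $pU'(s)^{p-1}=(1+\beta)/s$. Taylor's formula gives
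$$\pm\bigl(\Delta z_\pm+|\nabla z_\pm|^p\bigr)\le\frac{C-(1+\beta)B}s+C_B\bigl(s^{\beta-1}+s^{-\beta}\bigr)<-L_0,$$
if we choose first $B$ large and then $\eta_0$ small. Hence $u-z_+$ has no interior maximum and $u-z_-$ has no interior minimum. This argument uses the nonlinearity only at the values $\nabla z_\pm$.

The extrema cannot lie on $|x-x_0|=2\eta$, because $\phi>L_0|x-x_0|$ there. An extremum on $\{y=0\}$ would be at $x_0$. But at $(x_0,0)$ we have $\partial_y(u-z_+)\ge B$ in case (i), and $\partial_y(u-z_-)\le-B$ in case (ii). In case (iii) we work in $\{y\ge|a|\}$, and $\partial_y(u-z_-)=-\infty$ on $\{y=|a|\}$. So in each case the relevant extremum lies on $\{y=\eta\}$. The conclusions follow, since $u(\cdot,\eta)$ and $\phi$ have oscillation $O(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
We work in $\{|x|<L/2,\ 0<y<L/2\}\times(T/2,T)$. On its parabolic boundary, $u_t$ and $\nabla_xu$ are bounded: they vanish on $\{y=0\}$, and $u$ is regular on the remaining part. Let $\cA=\partial_t-\Delta-p|\nabla u|^{p-2}\nabla u\cdot\nabla$. As $\cA u_t=0$, the maximum principle bounds $u_t$, hence $u$. Lemma \ref{lem:bern} then gives \eqref{S0}.

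Next let $g_0^{kl}(x)=g^{kl}(x,0)$ and $\zeta=g_0^{kl}u_ku_l$. Differentiating \eqref{VHJ}, we get
$$\cA u_k=\partial_kg^{ij}u_{ij}+\tfrac p2|\nabla u|^{p-2}\partial_kg^{ij}u_iu_j+O(|\nabla u|).$$
In $\cA\zeta$, the term $-2g_0^{kl}\nabla u_k\cdot\nabla u_l$ absorbs all other terms containing second derivatives. This leaves
$$\cA\zeta\le C|\nabla u|^2+p|\nabla u|^{p-2}\bigl[g_0^{kl}\partial_kg^{ij}-g^{kl}\partial_kg_0^{ij}\bigr]u_iu_ju_l .$$
The bracket is $O(y)$, and $y|\nabla u|^{p-1}\le C$. Since $\cA u=-(p-1)|\nabla u|^p$, it follows that
$$\cA(\zeta+u)\le C|\nabla u|^2-(p-1)|\nabla u|^p\le C.$$
The maximum principle now bounds $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
By continuity it suffices to consider $t<T$. For the moment, set $h=\infty$ where $u_y(x,0,t)\le0$.

{\bf Step 1.} {\it Estimates of $u$.} If $h\le\eta_0$, parts (i) and (ii) of Lemma \ref{lem:bar} with $a=h$ and $\eta=\max(y,h)$ give $|D_h(y)-D_h(0)|\le C\eta$. This is \eqref{S1}. If $y<\min(h,\eta_0)$, part (ii) with $a=\eta=y$ gives $u\le U(2y)-U(y)+Cy$. Since $2^{1-\beta}<2$, this is \eqref{S2}, after reducing $\eta_0$.

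Comparison with the heat equation gives $u_y(x,0,t)\ge-C$. By Lemma \ref{lem:bern}, $u_y(x,0,t)$ is therefore unbounded above near $(0,T)$. Passing to the limit in \eqref{S1} along a sequence on which $h\to0$, we get $|u(0,y,T)-U(y)|\le Cy$. Proposition \ref{prop:lip} then yields $|u-U|\le C(\rho+y)$. Together with \eqref{S2}, this forces $h\le C\rho^q$ for small $\rho$.

{\bf Step 2.} {\it Estimate of $u_y$.} Fix $(x_0,y_0,t_0)$ near the singular point. Put $h_0=h(x_0,t_0)$, $l=y_0+h_0$ and
$$D=\{|x-x_0|<l/2,\ |y-y_0|<l/2,\ y>0\}\times(t_0-l^2,t_0].$$
By \eqref{S1} and Proposition \ref{prop:lip}, the function $e=u-U(y+h_0)+U(h_0)$ is $O(l)$ in $D$.

If $\overline D$ meets $\{y=0\}$, then $l\le2h_0$, and we claim that $h\ge h_0/2$ there. Otherwise we use \eqref{S1} at height $h_0$ above the two boundary points. Since $U(h_0+a)-U(a)$ decreases with $a$, we would obtain
$$ch_0^{1-\beta}=[U(3h_0/2)-U(h_0/2)]-[U(2h_0)-U(h_0)]\le Ch_0,$$
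which is false for small $h_0$.

Lemma \ref{lem:bern} now gives $|\nabla u|\le Cl^{-\beta}$ in the cylinder of half the size. There $e_t-\Delta e-b\cdot\nabla e=O(l^{-\beta})$ with $|b|\le C/l$, and $e=0$ on $\{y=0\}$. Rescaled linear estimates give $|\nabla e(x_0,y_0,t_0)|\le C$, which proves \eqref{normal}.
\end{proof}

\section{Approximation by the linearized equation}

We call $H$ {\it caloric} in $Q_r$ if it is bounded and $\cL H=0$ there. No condition is imposed on $\{y=0\}$. Degrees and orders of derivatives are parabolic, so that $t$ counts twice. We shall often use
\begin{equation}\label{power}
\cL y^s=-s(s+\beta)y^{s-2}.
\end{equation}

\begin{lem}\label{lem:cal}
A caloric function in $Q_r$ extends across $\{y=0\}$ to a smooth function which is even in $y$. Its derivatives of order $j\ge0$ are bounded in $Q_{r/2}$ by $C_jr^{-j}\sup_{Q_r}(y/r)^\beta|H|$.
\end{lem}

\begin{proof}
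We may take $r=1$. With respect to the measure $(y')^{1+\beta}dx'dy'$, the heat kernel of $\cL$ at time $s$ is
$$\mathcal G=c\,s^{-(n+1+\beta)/2}\exp\Bigl(-\frac{|x-x'|^2+y^2+y'^2}{4s}\Bigr)\,\mathcal I\Bigl(\frac{yy'}{2s}\Bigr),\qquad \mathcal I(z)=z^{-\beta/2}I_{\beta/2}(z).$$
This is the product of a Gaussian and a Bessel transition density \cite[Chapter XI]{RY}. The function $\mathcal I$ is even and entire, and each of its derivatives is $O(e^{|z|})$.

Let $\chi$ be a cutoff, even in $y$, equal to $1$ in $Q_{3/4}$ and to $0$ outside $Q_{7/8}$. Apply Green's formula to $H$ and $\chi\mathcal G$ in $\{y'>\eta\}$. Interior estimates give $|\nabla H|\le C/y'$, so the terms on $\{y'=\eta\}$ are $O(\eta^\beta)$. Letting $\eta\to0$, we obtain
$$H(z)=\int_{Q_1\setminus Q_{3/4}}\mathcal K(z,z')H(z')(y')^{1+\beta}dz',\qquad z\in Q_{1/2}.$$
Here $\mathcal K$ is a combination of $\mathcal G$ and $\nabla'\mathcal G$, evaluated away from the pole. It is even in $y$, and all its $z$-derivatives are bounded. The estimate follows, and smoothness at the other boundary points follows by recentering.
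\end{proof}

In particular, by homogeneity, the Taylor polynomials of a caloric function at a boundary point are caloric.

\begin{lem}\label{lem:sum}
Let $\lambda>0$ be a noninteger and let $0\le\theta<r_1$. Assume $|w|\le E(r_1/y)^\beta$ in $Q_{r_1}$. Assume also that for each $r\in(\theta,r_1]$ there is a caloric $H_r$ with
$$|w-H_r|\le E(r/r_1)^\lambda(r/y)^\beta\quad\hbox{in }Q_r.$$
Then there is a caloric polynomial $P$ of degree less than $\lambda$ such that $|P|\le CE$ in $Q_{r_1}$ and
$$|H_r-P|\le CE(r/r_1)^\lambda\quad\hbox{in }Q_{r/4},\qquad\theta<r\le r_1,$$
with $C=C(n,p,\lambda)$. If $x_0=0$ and all $H_r$ are even in $x$, then so is $P$, and $\lambda$ may also be an odd integer.
\end{lem}

\begin{proof}
Normalize $r_1=E=1$. For those $i\ge0$ with $s_i=2^{-i}>\theta$, put $D_0=H_1$ and $D_i=H_{s_i}-H_{s_{i-1}}$. By Lemma \ref{lem:cal}, the derivatives of order $j$ of $D_i$ are $O(s_i^{\lambda-j})$ in $Q_{s_i/2}$. Let $P_i$ be the Taylor polynomial of $D_i$ of degree less than $\lambda$ at the center, and let $P=\sum P_i$.

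Let $\lambda_-<\lambda<\lambda_+$ be the adjacent integers, or the adjacent even integers in the even case. In $Q_{s_l/4}$ we have
$$|H_{s_l}-P|\le\sum_{i\le l}|D_i-P_i|+\sum_{i>l}|P_i|\le C\sum_{i\le l}s_i^\lambda\Bigl(\frac{s_l}{s_i}\Bigr)^{\lambda_+}+C\sum_{i>l}s_i^\lambda\Bigl(\frac{s_l}{s_i}\Bigr)^{\lambda_-}\le Cs_l^\lambda .$$
For $s_l/2<r\le s_l$, apply Lemma \ref{lem:cal} to $H_r-H_{s_l}$.
\end{proof}

We return to the nonlinear equation. Put $\iota=0$ if the boundary is flat and $\iota=1$ otherwise. Define
$$W(y)=U(y)+\frac{d_p\varkappa(0,0)}{2(2-\beta)}\,y^{2-\beta},\qquad v=u-W,\qquad M(r)=\sup_{Q_r}|v|+\iota r^2.$$
From $W'=U'(1+\varkappa(0,0)y/2)$ and $(U')^p=-U''=\beta U'/y$, we obtain
\begin{equation}\label{resid}
\Delta W+|\nabla W|^p=\bigl(\varkappa(0,0)-\varkappa(x,y)\bigr)U'+O(\iota y^{1-\beta})=O\bigl(\iota(|x|+y)y^{-\beta}\bigr).
\end{equation}
Fix $\gamma$ with $0<\gamma\le\frac12\min(\beta,(1-\beta)^2)$. If $\iota=0$ and $p>3$, we also allow $\gamma=\beta$. Set $\sigma=\gamma(q-1)/2\in(0,1)$.

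\begin{prop}\label{prop:key}
Let $u$ solve \eqref{VHJ} for $y>0$ near $(0,0,T)$. Assume \eqref{S0}--\eqref{S2}, for some functions $h\ge0$ and $m$ of $(x,t)$ with $U(h)=\max(m,0)$. Center the cylinders at a point $(x_0,t_0)$ near $(0,T)$, with $x_0=0$ if $\iota=1$. For each $A\ge1$ there exist $r_*,C>0$ such that, if $r\le r_*$ and $M:=M(2r)\le Ar$, then
\begin{equation}\label{Lv}
|\cL v|\le CMy^{-2}\bigl[(M^q/y)^{1-\beta}+\iota r^{1-\beta}\bigr]\quad\hbox{in }Q_r,
\end{equation}
and there is a caloric function $H_r$ with
\begin{gather}
|v-H_r|\le CM(M^q/y)^\gamma\quad\hbox{in }Q_r,\label{K1}\\
|m+H_r(\cdot,0,\cdot)|\le CM^{1+\sigma},\qquad|v|\le|H_r|+CM^{1+\sigma}\quad\hbox{in }Q_{r/2}.\label{K2}
\end{gather}
The constants depend on $u$ only through \eqref{S0}--\eqref{S2}. If $x_0=0$ and $v$ is even in $x$, so is $H_r$.
\end{prop}

\begin{proof}
{\bf Step 1.} By \eqref{S0} and \eqref{resid}, in $Q_{2r}$ we have $v_t-\Delta v-b\cdot\nabla v=O(\iota ry^{-\beta})$, with $|b|\le C/y$. We rescale on interior cylinders of radius comparable to $y$. The rescaled $u$ has bounded gradient, so the rescaled coefficients have bounded H\"older norms. Schauder estimates give
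$$y|\nabla v|+y^2|D^2v|\le CM\quad\hbox{in }Q_r.$$
Consequently
$$\bigl||\nabla u|^p-(W')^p-p(W')^{p-1}v_y\bigr|\le Cy^{\beta-1}|\nabla v|^2\le CM^2y^{\beta-3},$$
which is the first term in \eqref{Lv}. The other contributions to $\cL v$ occur only if $\iota=1$. They are \eqref{resid}, $(\Delta-\Delta_x-\partial_y^2)v=O(rMy^{-2})$, and $\bigl(p(W')^{p-1}-(1+\beta)/y\bigr)v_y=O(M/y)$. Since $M\ge r^2$ in this case, \eqref{Lv} follows.

{\bf Step 2.} For $0<\eta<M^q$, solve $\cL H^\eta=0$ in $Q_r\cap\{y>\eta\}$ with data $v$ on the parabolic boundary. Then $|H^\eta|\le M$. Put $z=M^q/y$. Since $\iota r^{1-\beta}\le M^{(1-\beta)/2}\le M^{q\gamma}$ when $\gamma<\beta$, we then have $|\cL v|\le CMy^{-2}z^\gamma$ for $z\le1$.

By \eqref{power}, $CMz^\gamma$ is a barrier for $\pm(v-H^\eta)$ in $\{z<1\}$ when $\gamma<\beta$. When $\gamma=\beta<1/2$ and $\iota=0$, we use instead $CM(2z^\beta-z^{1-\beta})$, noting that
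$$\cL(2z^\beta-z^{1-\beta})=(1-\beta)(1-2\beta)y^{-2}z^{1-\beta}.$$
For $z\ge1$ we simply have $|v-H^\eta|\le2M$. Letting $\eta\to0$ along a subsequence gives $H_r$ with $|H_r|\le M$ and \eqref{K1}.

{\bf Step 3.} As $M\le Ar$ and $r$ is small, \eqref{S2} implies $h\le CM^q$. By \eqref{S1},
\begin{equation}\label{vm}
v=-m+[U(y+h)-U(y)]+O(y+h),\qquad0\le U(y+h)-U(y)\le\min\bigl(U(h),d_phy^{-\beta}\bigr).
\end{equation}
In particular $|v|\le|m|+C(y+h)$. Let $y_*=M^{(1+q)/2}<r/2$. Since $q=1+q\beta$, formula \eqref{vm} gives $|v+m|\le CM^{1+\sigma}$ at $y=y_*$. For $y\ge y_*$, \eqref{K1} gives $|v-H_r|\le CM^{1+\sigma}$. By Lemma \ref{lem:cal}, the oscillation of $H_r(x,\cdot,t)$ on $[0,y_*]$ is at most $CMy_*/r\le CM^{1+\sigma}$. These facts prove \eqref{K2}.
\end{proof}

\section{Proof of main results: the quadratic expansion}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{prop:lip} and \ref{prop:layer}, only \eqref{quad} remains. Fix $\gamma=\frac12\min(\beta,(1-\beta)^2)$. For later use we center the cylinders at $(0,t_0)$, where $t_0\le T$ is close to $T$, and we put $\theta=m(0,t_0)^{1/2}$. Constants will not depend on $t_0$. By \eqref{vm} at $(0,t_0)$ and Proposition \ref{prop:lip}, the estimate
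\begin{equation}\label{boot}
M(r)\le Cr^s,\qquad\theta<r\le2r_*,
\end{equation}
holds with $s=1$. This fixes $A$ and $r_*$ in Proposition \ref{prop:key}.

Suppose that \eqref{boot} holds for some $s\in[1,2]$, and choose a noninteger $\lambda\in(s+\sigma/2,s+\sigma)$. The right-hand side of \eqref{K1} is at most $CM^{1+2\sigma}(r/y)^\gamma\le Cr^\lambda(r/y)^\beta$. Lemma \ref{lem:sum} and \eqref{K2} give a caloric polynomial $P$, of degree less than $\lambda<3$ and with bounded coefficients, such that for $\theta<r\le r_*$,
\begin{equation}\label{exp}
|m+P(\cdot,0,\cdot)|\le Cr^\lambda,\qquad|v|\le|P|+Cr^\lambda,\qquad|v-P|\le Cr^\lambda(r/y)^\beta\quad\hbox{in }Q_{r/4}.
\end{equation}
Since $P$ is even in $y$, we may write $P=P(0,0,t_0)+\xi\cdot x+P^{(2)}$, where $P^{(2)}$ is homogeneous of degree $2$ and is absent if $\lambda<2$. Let $s'=\min(\lambda,2)$. As $m(0,t_0)<r^2$, the first inequality in \eqref{exp} gives $|P(0,0,t_0)|\le Cr^{s'}$. As $m\ge0$, it also gives $\xi\cdot x\le Cr^{s'}$ for $|x|<r/4$, hence $|\xi|r\le Cr^{s'}$. The second inequality now yields \eqref{boot} with exponent $s'$.

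After finitely many steps we reach $s=2$. One more step gives \eqref{exp} with some $\lambda=2+2\delta>2$ and a polynomial $P=P_{t_0}$. For $t_0=T$ we have $\theta=0$. Letting $r\to0$, we see that the constant and linear terms vanish, so that
$$P_T=-a(T-t)-S(x)+a'y^2 .$$
This proves \eqref{quad}. The signs of $a$ and $S$ follow from $m\ge0$.
\end{proof}

\section{Proof of main results: nondegeneracy of monotone solutions}

\begin{prop}\label{prop:hopf}
Under the assumptions of Theorem \ref{thm1}, there exist $c,y_1>0$ such that, for each $i$,
$$-u_{x_i}(se_i,y,T)\ge cs,\qquad0\le s\le y<y_1,\quad y>0 .$$
\end{prop}

\begin{proof}
{\bf Step 1.} {\it The equation for $w=-u_{x_i}$.} We work in $\{x_i>0\}$, in a neighborhood of the singular point where $u_y>0$. Put $J=1-\kappa(x)y$, with $\kappa=0$ in case (F). In case (C),
$$\Delta=\partial_y^2-\kappa J^{-1}\partial_y+J^{-2}\partial_x^2+y\kappa'J^{-3}\partial_x,\qquad|\nabla u|^2=u_y^2+J^{-2}u_x^2.$$
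In both cases, differentiation of \eqref{VHJ} gives
$$\cB w:=w_t-w_{yy}-J^{-2}\Delta_xw-B^0w_y-\sum_lB^lw_{x_l}-c_0w=\kappa'J^{-2}u_y\ge0,$$
where
\begin{gather*}
B^0=p|\nabla u|^{p-2}u_y-\kappa J^{-1},\qquad B^l=p|\nabla u|^{p-2}J^{-2}u_{x_l}+3y\kappa'J^{-3},\\
c_0=(y\kappa'J^{-3})_x+py\kappa'J^{-3}|\nabla u|^{p-2}u_x .
\end{gather*}
The coefficient $c_0$ is bounded, by \eqref{S0}.

By \eqref{mono}, $w\ge0$, and $w=0$ on $\{x_i=0\}$. For small $s>0$, $u_y(se_i,y,T)$ stays bounded as $y\to0$, while $u_y(0,y,T)$ does not. So $w(\cdot,T)\not\equiv0$. By continuity and the strong maximum principle, $w>0$ for $x_i,y>0$ and $t\le T$ close to $T$.

{\bf Step 2.} {\it A subsolution.} Let
$$\psi=(R^2/y)^{\beta/2},\qquad\phi=1+y^{\beta/4}-\psi,\qquad D=\{x_i>0,\ 0<y<y_1,\ t\le T,\ \phi>0\}.$$
In $D$ we have $R^2\le Cy$, hence $h\le Cy^q$ by \eqref{quad}. Since $q-1>\beta$, \eqref{normal} gives $u_y=U'(y)(1+O(y^\beta))$. Therefore
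$$B^0=\frac{1+\beta}y+O(y^{\beta-1}),\qquad B^l=O(y^{\beta-1}).$$
For small $y_1$, \eqref{power} then yields $\cB(1+y^{\beta/4})\le-cy^{\beta/4-2}$ and
$$\cB\psi\ge\psi\Bigl(\frac c{y^2}-\frac C{yR}\Bigr)\ge-Cy^{\beta/2-2}.$$
For the last inequality, note that the parenthesis can be negative only if $R\le Cy$. We also have $|\phi_{x_i}|\le Cx_i\psi R^{-2}\le Cx_iy^{\beta/2-2}$.

At points of $D$ where $w\le x_i\phi$, we have $|B^i|\le Cx_iy^{\beta-1}$, because $\kappa'(0)=0$. At such points, for small $y_1$,
\begin{equation}\label{sub}
\cB(x_i\phi)=x_i\cB\phi-2J^{-2}\phi_{x_i}-B^i\phi\le x_i\bigl(-cy^{\beta/4-2}+Cy^{\beta/2-2}\bigr)<0.
\end{equation}

{\bf Step 3.} {\it Comparison.} By Step 1 and the Hopf lemma on $\{x_i=0\}$, there is $c_1\in(0,1)$ such that $w\ge c_1x_i\phi$ on $\overline D\cap\{y=y_1\}$. The same inequality holds where $x_i\phi=0$. Moreover $\overline D$ meets $\{y=0\}$ only at the singular point, where $x_i\phi\to0$.

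Let $C\ge\sup|c_0|$. If $e^{-Ct}(w-c_1x_i\phi)$ were negative somewhere in $D$, it would attain a negative minimum in $D$. There $\cB(w-c_1x_i\phi)\le0$, which contradicts $\cB w\ge0$ and \eqref{sub}. Hence $w\ge c_1x_i\phi$ in $D$. At the points in the statement, $\psi\le(2y)^{\beta/2}\le1/2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Integrating Proposition \ref{prop:hopf}, we get $v(0,y,T)-v(ye_i,y,T)\ge cy^2/2$. By \eqref{exp}, the left-hand side equals $S(e_i)y^2+O(y^{2+2\delta})$. Thus $S(e_i)>0$.

By \eqref{mono} and the boundary condition, $x_im_{x_i}\ge0$. This monotonicity passes to $S=\lim_{r\to0}r^{-2}m(r\,\cdot,T)$. So $\partial_iS=0$ on $\{x_i=0\}$, and $S$ is diagonal. We write $S=c_p\sum b_ix_i^2$ with $b_i>0$. This gives \eqref{main} for $t=T$.

Now let $t_0<T$. By \eqref{quad}, $\theta\le C(T-t_0)^{1/2}$. Take $r$ to be a large multiple of $(T-t_0)^{1/2}$. By \eqref{exp}, both $P_{t_0}$ and $P_T$ are within $Cr^{2+2\delta}$ of $v$ on $Q_{r/4}(0,t_0)\cap\{y>r/8\}$. Hence their coefficients of degree two differ by $O((T-t_0)^\delta)$.

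Given $x$, put $\rho=\rho(x,t_0)$, and use \eqref{exp} again, this time with $r=8(|x|+\theta)\le C\rho$. We obtain
$$m(x',t_0)=m(0,t_0)-\xi\cdot x'+S(x')+O(\rho^{2\delta}r^2),\qquad|x'|<r/4.$$
We know that $m(x',t_0)\ge m(0,t_0)$. Choosing $x'$ in the direction of $\xi$, with $|x'|=\rho^\delta r/8$, gives $|\xi|\le C\rho^\delta r$. Since $r^2\le C(m(0,t_0)+S(x))$, we conclude that
$$m(x,t_0)=(1+O(\rho^\delta))\bigl(m(0,t_0)+S(x)\bigr).$$
As $h=(m/c_p)^q$ and $m(0,t)=c_p\ell(t)$, formula \eqref{main} follows from \eqref{normal}.
\end{proof}

\section{Proof of main results: construction of degenerate solutions}

From now on $\Omega=\{y>0\}\subset\R^2$, so that $v=u-U$. We translate time so that $T=0$, and cylinders are centered at the origin unless stated otherwise. Let $N=2k$ and $\lambda=N+\gamma(Nq-1)$, with the following choices.
\begin{itemize}
\item In case (i), $\mu_0=(x^2-t)^k$, and $\gamma$ is so small that $\lambda<N+1$.
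\item In case (ii), $\mu_0=(-t)^{k-1}(x^2-t)$ and $\gamma=\beta$, so that $\lambda=Nq-\beta=\nu$.
\end{itemize}
In both cases $\lambda>N$ and $\lambda$ is not an even integer. Let $\cP$ be the space of caloric polynomials of degree less than $\lambda$ which are even in $x$, with any fixed norm. It contains
$$P_0=-\sum_{j=0}^k\Bigl(\prod_{i=1}^j\frac1{2i(2i+\beta)}\Bigr)y^{2j}(\partial_t-\partial_x^2)^j\mu_0,$$
which is homogeneous of degree $N$ and has trace $-\mu_0$.

\medskip
{\bf Step 1.} {\it A family of generalized solutions.} Let $\eps>0$ be small and let $\Lambda\in\cP$ satisfy $\|\Lambda-\eps P_0\|\le\eps$. Fix a smooth cutoff $\chi$, even in $x$ and $y$, equal to $1$ in $Q_1$ and to $0$ outside $Q_2$ (for $y>0$, $t\le0$). Set
$$\bar H=\chi\Lambda-(1-\chi)\eps,\qquad f=\cL\bar H,\qquad V(y)=U\bigl(y+(\eps/c_p)^q\bigr)-\eps .$$
Then $f$ is smooth, is $O(\eps)$ in $C^1$, and vanishes in $Q_1$ and outside $Q_2$. The function $V$ is a regular steady state with $V(0)=0$ and $|V-U|\le\eps$.

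We use monotone truncation, as in \cite{PS2}. Let $F_j(\xi)=|\xi|^2\bigl(j\vartheta(|\xi|/j)\bigr)^{p-2}$, where $\vartheta$ is smooth, concave and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. The $F_j$ increase with $j$ and satisfy the hypotheses of Lemma \ref{lem:bern} with $s=2$. For $j\ge V'(0)$, consider
$$\partial_tu_j-\Delta u_j=F_j(\nabla u_j)+f\ \hbox{ in }\Omega\times(-5,0],\qquad u_j|_{y=0}=0,\qquad u_j(\cdot,-5)=V.$$
As $F_j$ grows quadratically, the classical theory \cite[Chapter V]{LSU} gives a unique solution for which $u_j-V$ and its first derivatives are bounded. By the maximum principle, $u_j$ is even in $x$, nondecreasing in $j$, and uniformly Lipschitz in $\Lambda$ for the supremum norm. Also $u_j=V$ for $t\le-4$, and
$$|u_j-V|+|\partial_tu_j|+|\partial_xu_j|\le C\eps .$$
By Lemma \ref{lem:bern}, the limit $u=u_\Lambda$ solves $u_t-\Delta u=|\nabla u|^p+f$ classically for $y>0$. The same lemma with $s=p$ gives \eqref{S0} for $y\le1$. Moreover $|v|\le C\eps$.

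We claim that
\begin{equation}\label{lin}
\sup_{Q_1}y^\beta|v-\Lambda|=o(\eps)\quad\hbox{as }\eps\to0,\hbox{ uniformly in }\Lambda.
\end{equation}
Indeed, interior estimates give $\nabla v=O(\eps)$ and $\cL(v-\bar H)=O(\eps^2)$, locally in $\{y>0\}$. Any limit of $(v-\bar H)/\eps$ is thus a bounded solution of $\cL Z=0$ which vanishes for $t\le-4$. Comparison with $\pm\eta(y^{-\beta}+x^2+y^2+8(t+5))$, $\eta\to0$, shows that $Z=0$. Since $(v-\bar H)/\eps$ is bounded, \eqref{lin} follows.

\medskip
{\bf Step 2.} {\it The boundary layer.} Define $h(x,t)\in[0,\infty]$ by $U'(h)=\lim_j\partial_yu_j(x,0,t)$, with $h=\infty$ if the limit is nonpositive. We work in $Q_{1/2}$ and apply Lemma \ref{lem:bar} with $L_0=1$. Passing to the limit in $j$, conclusion (i) holds for $u$ when $a>h$, and conclusion (ii) holds when $0<a<h$, with $u(x,0,t)$ read as $0$. Conclusion (iii) applies to $u$ directly.

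As in Section 2 we deduce \eqref{S2}, and then $h\le C\eps^q$ from $|v|\le C\eps$. If $h>0$, letting $a\to h$ gives \eqref{S1} with $m=U(h)$. If $h=0$, letting $a\to0$ in (i) and (iii) gives
$$v(x,\eta,t)\ge-C\eta,\qquad|v(x,y,t)-v(x,\eta,t)|\le C\eta,\qquad0<y\le\eta\le\eta_0.$$
Then \eqref{S1} holds with $m=-v(x,0+,t)\le0$. So Proposition \ref{prop:key} applies, with $A=1$ and with $r_*,C$ independent of $\eps$ and $\Lambda$.

\medskip
{\bf Step 3.} {\it An a priori estimate.} For $0<\theta\le\theta_1:=r_*/4$, let $\Pi_\theta$ be the orthogonal projection onto $\cP$ in $L^2(Q_\theta\cap\{y>\theta/2\})$, and let
$$K(\theta,\Lambda)=\max_{\theta\le r\le2r_*}r^{-N}M(r).$$
Both $\Pi_\theta v$ and $K$ are continuous in $(\theta,\Lambda)$. Suppose that
\begin{equation}\label{hyp}
\Pi_\theta v=\eps P_0,\qquad K(\theta,\Lambda)\le K_0\eps .
\end{equation}
Below, $o(\eps)$ is uniform in $\theta$ and $\Lambda$, for fixed $K_0$.

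For $\theta<r\le r_*$, \eqref{K1} gives $|v-H_r|\le C(K_0\eps)^{1+q\gamma}r^\lambda(r/y)^\beta$ in $Q_r$. We apply Lemma \ref{lem:sum} to $v-\Lambda$, using \eqref{lin}. It provides $P^*\in\cP$ with $\|P^*-\Lambda\|=o(\eps)$ and $|H_r-P^*|\le o(\eps)r^\lambda$ in $Q_{r/4}$.

Taking $r=4\theta$, we see that $\eps P_0-P^*=\Pi_\theta(v-P^*)$ is bounded by $o(\eps)\theta^\lambda$ in $Q_\theta$. Its degree is less than $\lambda$, so it is bounded by $o(\eps)r^\lambda$ in $Q_r$ for all $r\ge\theta$. Hence
\begin{equation}\label{apr}
\|\Lambda-\eps P_0\|=o(\eps),\qquad|H_r-\eps P_0|\le o(\eps)r^\lambda\quad\hbox{in }Q_{r/4},\quad\theta<r\le r_* .
\end{equation}
We now use \eqref{K2} for radii at most $r_*/4$, and $|v|\le C\eps$ for larger radii. This gives $K\le C_1\eps+o(\eps)$, with $C_1$ independent of $K_0$. Enlarging $C_1$, we also have $K(\theta_1,\Lambda)\le C_1\eps$ for all $\Lambda$. Fix $K_0=2C_1$, and then $\eps$ small.

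\medskip
{\bf Step 4.} {\it Choice of $\Lambda$.} For $0<\theta_0<\theta_1$, consider the relatively open set
$$O=\bigl\{(\theta,\Lambda)\in[\theta_0,\theta_1]\times\cP:\ \|\Lambda-\eps P_0\|<\eps,\ K(\theta,\Lambda)<K_0\eps\bigr\}.$$
By Step 3, the equation $\Pi_\theta v=\eps P_0$ has no solution on the relative boundary of $O$. The slice $\theta=\theta_1$ is the whole ball. On it $\Pi_{\theta_1}v=\Lambda+o(\eps)$ by \eqref{lin}, so the Brouwer degree is $1$. By homotopy invariance, \eqref{hyp} has a solution $\Lambda$ for $\theta=\theta_0$.

Let $\theta_0\to0$, and take a limit point of these $\Lambda$. Write $P=\eps P_0$ and $\mu=\eps\mu_0$. By \eqref{hyp}, \eqref{apr} and \eqref{K1}, the limiting solution satisfies
\begin{equation}\label{final}
|v|\le Cr^N,\qquad|v-P|\le Cr^\lambda(r/y)^\beta\quad\hbox{in }Q_r,
\end{equation}
for all small $r$. By \eqref{K1} and Lemma \ref{lem:cal}, we have $|H_r-P|\le Cr^\lambda$ in $Q_{r/2}$. So \eqref{K2} gives
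\begin{equation}\label{mmu}
m=\mu+o(\rho^N).
\end{equation}

In case (ii) we need the following refinement, which is proved in Section 7.

\begin{prop}\label{prop:anom}
In case (ii) there is $c_*>0$ such that $m=(1+o(1))(\mu+c_*|x|^\lambda)$ as $\rho\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{mmu} in case (i), and by Proposition \ref{prop:anom} in case (ii), $m$ is locally bounded below by positive constants for small $\rho>0$. There the nondecreasing sequence $\partial_yu_j(x,0,t)\le U'(h)$ is locally bounded. Lemma \ref{lem:bern} then bounds $\nabla u_j$ locally up to the boundary, away from the singular point. By parabolic estimates, $u$ is a classical solution there, with $u=0$ and $u_y=U'(h)$ on $\{y=0\}$.

Since $h\to0$ as $\rho\to0$, the origin is an isolated GBU point. Near it, $u_y>0$ by Theorem \ref{thm2}, hence $u\ge0$. Finally, $|x|^{-\nu}m(x,0)$ has a positive limit, and $u_y(x,0,0)$ is a constant multiple of $m(x,0)^{-1/(p-2)}$. It remains to restrict $u$ to a small cylinder and translate time.
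\end{proof}

\section{Proof of main results: the anomalous term}

We are in case (ii). Thus $\beta<1/2$, $1<q<2$, and $J:=\lfloor\lambda/2\rfloor$ is an even integer with $2\le J<\lambda/2$. Set
$$G_r(x,y,t)=r^{-\lambda}(v-P)(rx,ry,r^2t),\qquad h_0=(\mu/c_p)^q .$$

\begin{lem}\label{lem:G}
As $r\to0$, $G_r$ converges to a function $G$, locally uniformly in $\{y>0,\ t\le0\}$. Moreover $\lim_{y\to0}G(1,y,0)=-c_*$ for some $c_*>0$.
\end{lem}

\begin{proof}
Put $\tau=r^{Nq-1}$. By \eqref{final} and \eqref{Lv},
\begin{equation}\label{Gb}
|G_r|\le CR^{\lambda+\beta}y^{-\beta},
\end{equation}
and $|\cL G_r|\le C\tau^{1-2\beta}y^{\beta-3}$ on bounded sets. So the family is locally precompact. Each limit $G$ is even in $x$, solves $\cL G=0$ and satisfies \eqref{Gb}.

{\bf Step 1.} {\it We have $y^\beta G\to d_ph_0$ as $y\to0$, in the sense of distributions.} Fix $\varphi\in C_c^\infty(\R\times(-\infty,0))$. Set $I_r(y)=\iint G_r\varphi\,dxdt$ and $\Phi_r=y^{1+\beta}I_r'$. Integrating by parts in $x$ and $t$, we get
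\begin{equation}\label{flux}
|\Phi_r'(y)|\le Cy+C\tau^{1-2\beta}y^{2\beta-2},\qquad0<y\le1.
\end{equation}
Fix $K>1$. By \eqref{mmu}, $r^{-Nq}h(rx,r^2t)\to h_0$ locally uniformly. We subtract \eqref{vm} at the heights $2Kr^{Nq}$ and $Kr^{Nq}$. The term $m$ cancels, while the error and the increment of $P$ are $O(Kr^{Nq})=o(r^N)$. Since $\tau^\beta r^{-\lambda}=r^{-N}$, we obtain
\begin{align*}
\lim_{r\to0}\tau^\beta\bigl[I_r(2K\tau)-I_r(K\tau)\bigr]&=\iint\bigl[U(Y+h_0)-U(Y)\bigr]_{Y=K}^{Y=2K}\varphi\\
&=-(1-2^{-\beta})K^{-\beta}\Bigl(d_p\iint h_0\varphi+O(K^{-1})\Bigr).
\end{align*}
By the mean value theorem, at some point of $[K\tau,2K\tau]$ we have $\Phi_r=-\beta d_p\iint h_0\varphi+O(K^{-1})+o(1)$. By \eqref{flux}, the oscillation of $\Phi_r$ on $[K\tau,y]$ is $O(y^2+K^{2\beta-1})$. We let $r\to0$ and then $K\to\infty$. The function $I=\iint G\varphi$ then satisfies
$$y^{1+\beta}I'(y)=-\beta d_p\iint h_0\varphi+O(y^2),$$
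and the claim follows by integration.

{\bf Step 2.} {\it Uniqueness and homogeneity.} We first record a removability property. Suppose that $\cL Z=0$, that $y^\beta Z$ is locally bounded up to $\{y=0\}$, and that $y^\beta Z\to0$ in distributions. Mollify $Z$ in $(x,t)$, using only earlier times. The result $\tilde Z$ satisfies $(y^{1+\beta}\tilde Z_y)_y=O(y)$ and $y^\beta\tilde Z\to0$. Hence $y^{1+\beta}\tilde Z_y=O(y^2)$, and $\tilde Z$ is locally bounded. Lemma \ref{lem:cal} makes this bound independent of the mollifier. Thus $Z$ is locally caloric.

Apply this to the difference $Z$ of two solutions which are even in $x$ and satisfy \eqref{Gb} and Step 1. By Lemma \ref{lem:cal}, the derivatives of order $j$ of $Z$ are $O(s^{\lambda-j})$ in $Q_s$, for all $s>0$. Letting $s\to\infty$ and $s\to0$, we see that $Z$ is a homogeneous polynomial of degree $\lambda$. It is even in $x$ and $y$, and $\lambda$ is not an even integer, so $Z=0$. Therefore the whole family $G_r$ converges, and $G$ is parabolically homogeneous of degree $\lambda$.

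{\bf Step 3.} {\it The final trace.} For $-1<t\le0$, let
$$\hat G(x,y,t)=\frac{d_p}{2^\beta\Gamma(\beta/2)}\int_0^{1+t}s^{-1-\beta/2}e^{-y^2/4s}\bigl[e^{s\partial_x^2}h_0(\cdot,t-s)\bigr](x)\,ds .$$
The kernel is that of Lemma \ref{lem:cal} with pole on $\{y'=0\}$. Up to the factor $y^\beta$, it is the extension kernel for the fractional heat operator \cite{ST}. We have $\cL\hat G=0$, and $y^\beta\hat G\to d_ph_0$ locally boundedly. By Step 2, $G-\hat G$ is smooth up to $\{y=0\}$.

Define $F$ by $F(x^2)=e^{\partial_x^2}(1+x^2)^q$, so that $0<F(\zeta)\le C(1+\zeta)^q$. Since $h_0(x,-s)=cs^{(k-1)q}(x^2+s)^q$, we find
$$\hat G(x,0+,0)=c'\int_0^1s^{\lambda/2-1}F(x^2/s)\,ds<\infty,\qquad c'>0.$$
In particular $G(x,0+,0)$ exists. By homogeneity it equals $G(1,0+,0)|x|^\lambda$.

For $1<q<2$ we have $\Gamma(-q)>0$ and $z^q=\Gamma(-q)^{-1}\int_0^\infty(e^{-az}-1+az)a^{-1-q}da$. Take $z=1+x^2$ and apply $e^{\partial_x^2}$. This shows that $F\in C^\infty([0,\infty))$ and that, for $i\ge2$,
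$$F^{(i)}(\zeta)=\frac{(-1)^i}{\Gamma(-q)}\int_0^\infty\frac{a^{i-1-q}}{(1+4a)^{i+1/2}}\exp\Bigl(-a-\frac{a\zeta}{1+4a}\Bigr)da .$$
As $J$ is even, $F^{(J+1)}<0$. So the Taylor remainder $\mathcal R(\zeta)=F(\zeta)-\sum_{i\le J}F^{(i)}(0)\zeta^i/i!$ is negative for $\zeta>0$. Now
$$\int_0^1s^{\lambda/2-1}F(x^2/s)\,ds=\sum_{i\le J}\frac{F^{(i)}(0)\,x^{2i}}{i!\,(\lambda/2-i)}+|x|^\lambda\int_{x^2}^\infty\zeta^{-1-\lambda/2}\mathcal R(\zeta)\,d\zeta .$$
Since $q<J<\lambda/2<J+1$, the number
$$c_*=-c'\int_0^\infty\zeta^{-1-\lambda/2}\mathcal R(\zeta)\,d\zeta$$
is finite and positive. We have shown that $(G(1,0+,0)+c_*)|x|^\lambda$ equals a smooth even function of $x$, up to $o(|x|^\lambda)$. As $\lambda$ is not an even integer, $G(1,0+,0)=-c_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anom}]
Where $|t|/x^2$ stays bounded away from $0$, we have $\mu\ge c\rho^N$, and \eqref{mmu} suffices. By evenness, it remains to consider points $z_0=(r,t_0)$ with $r\to0+$ and $t_0/r^2\to0$. We now center $Q_s$, $M(s)$ and $H_s$ at $z_0$. For a large constant $A_1$, define $s_0$ by
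$$s_0^2=|t_0|+\bigl(A_1^qr^{\lambda-2}\bigr)^{2/(N-2)}.$$
Then $s_0/r\to0$, and $A_1^qr^\lambda\le r^2s_0^{N-2}\le C(A_1)(\mu(z_0)+r^\lambda)$. Since $P$ has degree two in $x$, we also have $|P|\le Cr^2s^{N-2}$ in $Q_s$ for $s_0\le s\le r$. We claim that
\begin{equation}\label{claim}
M(2s)\le A_1r^2s^{N-2},\qquad s_0<s\le r.
\end{equation}

For $r/8<s\le r$, this follows from \eqref{final} if $A_1$ is large. Suppose that it holds on $(s',r]$, where $s_0\le s'\le r/8$. For such $s$, since $(N-2)q-\beta>1/2$, \eqref{K1} gives
$$|v-H_s|\le CA_1^qr^\lambda(s/r)^{(N-2)q-\beta}(s/y)^\beta\le CA_1^qr^\lambda(s/r)^{1/2}(s/y)^\beta\quad\hbox{in }Q_s.$$
Apply Lemma \ref{lem:sum} with exponent $1/2$ to $v-P$, using \eqref{final}. We get a number $e=e(z_0)$ with
\begin{equation}\label{const}
|e|\le CA_1^qr^\lambda,\qquad|H_s-P-e|\le CA_1^qr^\lambda(s/r)^{1/2}\quad\hbox{in }Q_{s/4},\quad s'<s\le r.
\end{equation}
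By \eqref{K2}, $M(s/4)\le(C+o(1))r^2s^{N-2}$, where $C$ is independent of $A_1$ and $o(1)$ is uniform in $s$. If $A_1$ is large and $r$ is small, the inequality in \eqref{claim} therefore extends to $(s'/8,r]$. Iterating proves \eqref{claim}, and also \eqref{const} with $s'=s_0$.

Now \eqref{K2} and \eqref{const}, with $s=2s_0$, give
$$m(z_0)=\mu(z_0)-e+o\bigl(\mu(z_0)+r^\lambda\bigr).$$
Finally, fix a small $\eta>0$. Then \eqref{K1} and \eqref{const}, with $s=8\eta r$, give
$$\bigl|G_r(1,\eta,t_0/r^2)-r^{-\lambda}e\bigr|\le C\eta^{1/2}.$$
We let $r\to0$ and then $\eta\to0$. Lemma \ref{lem:G} yields $r^{-\lambda}e\to-c_*$, which completes the proof.
\end{proof}

\end{document}
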